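\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\tl}{\tilde}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
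\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\foc}{\mathfrak{foc}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Components in characteristic $2$]{Fusion systems with a standard component of Lie type in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\F$ be a saturated $2$-fusion system in which some involution centralizer has generalized Fitting subsystem $Q\times\K$, with $Q$ cyclic. Suppose $\K$ comes from a linear, unitary or orthogonal group in characteristic $2$, not of very small dimension, or from a group of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$ in characteristic $2$. We prove that $\F\neq O^2(\F)$. No Baumann or $J$-component hypothesis is made, and nothing is assumed about other involution centralizers. This solves families of standard form problems of unbounded Lie rank, including the cases that Aschbacher's program sets aside. The proof doubles the large special subgroup of $\K$ and applies transfer to the normalizer of the double. There is a companion statement for finite groups.
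\end{abstract}
\maketitle

A saturated fusion system retains the pattern of conjugacy among the $p$-subgroups of a finite group and discards the group itself. At the prime $2$, the only simple systems known not to arise from finite groups are the Benson--Solomon systems. Solomon has conjectured that there are no others, and this has recently been confirmed for $2$-groups of order at most $2^{10}$ \cite{BGLvB}. Many sporadic groups, and the Benson--Solomon systems too, were first met through a component in an involution centralizer. So standard form problems are a natural place to test the conjecture.

They are also the substance of Aschbacher's program \cite{AKO,AscCT} for classifying simple $2$-fusion systems and thereby simplifying the classification of finite simple groups. That program does not cover all systems of component type. It treats those with a subintrinsic component, and those with a \emph{$J$-component}, that is, a component in the centralizer of an involution $x$ for which $C_S(x)$ has the same $2$-rank as the Sylow group $S$. The restriction is made to avoid problems in which $S$ is far larger than $C_S(x)$ and has to be reconstructed. Components of Lie type in characteristic $2$ are a main source of such problems.

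We solve most of these problems, when the centralizer of the component is cyclic, without the restriction. Let $\mathfrak{L}$ consist of the following simple groups, where $q$ is any power of $2$:
\[
\begin{gathered}
L_n(q)\ (n\geq 5),\qquad U_n(q)\ (n\geq 7),\qquad \Omega^{\pm}_{2n}(q)\ (n\geq 5),\\
E_6(q),\qquad {}^2E_6(q),\qquad E_7(q),\qquad E_8(q).
\end{gathered}
\]

\begin{main}\label{T:main}
Let $\F$ be a saturated fusion system on a finite $2$-group $S$, and let $x\in S$ be a fully $\F$-centralized involution. Assume that
\[
F^*(C_\F(x))=Q\times\K,
\]
where $Q$ is cyclic and $\K$ is the $2$-fusion system of a member of $\mathfrak{L}$. Then $\F\neq O^2(\F)$; in particular $\F$ is not simple. If $x\notin Z(S)$, then $Q=\gen{x}$ and $x\notin\foc(\F)$.
\end{main}
\begin{proof}
By Lemma~\ref{L:tame}, Hypothesis~\ref{H:main} holds. Proposition~\ref{P:central} deals with the case $x\in Z(S)$. Lemma~\ref{L:t} and Theorem~\ref{T:noncentral} deal with the other case.
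\end{proof}

Systems satisfying the hypothesis with $x\notin Z(S)$ exist for each $K\in\mathfrak{L}$. One example is the fusion system of $K\wr C_2$. Others come from involutory field and graph-field automorphisms of groups over $\FF_{q^2}$. In the wreath product the $2$-rank is twice that of $K$, so $\K$ is not a $J$-component.

The closest earlier results make an extra assumption or concern a different kind of component. Lynd \cite{Lynd} treated dihedral components with cyclic centralizer when $\operatorname{Baum}(S)\leq C_S(x)$. Lynd and Rainbolt \cite{LR} treated four sporadic $J$-components with cyclic centralizer. Aschbacher has treated alternating $J$-components \cite{AscAlt} and $J$-components over $\FF_{2^e}$ with $e>1$ \cite{AscJ}. Walter's theorem for fusion systems \cite{AscWT}, and the general result of Henke and Lynd on Benson--Solomon components \cite{HL}, need no condition on the $2$-rank. They concern components of odd characteristic type, however, and they assume that all components of involution centralizers are known. To our knowledge, Theorem~\ref{T:main} is new for every $q$, and for $q=2$ it is new even for $J$-components.

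The theorem has limits. It does not cover symplectic groups, $F_4(q)$, the remaining groups of small rank, proper covering groups, or noncyclic $Q$. Nor does it identify $O^2(\F)$.

For finite groups, the corresponding standard form problems were solved in a long series of papers, among which \cite{Seitz} is central. There one constructs the larger group containing $K$ and then recognizes it. Here we construct only one $2$-subgroup. Let $U$ be the unipotent radical of the normalizer in $K$ of a long root subgroup. If $x\notin Z(S)$, we show that $U$ is the centralizer of $x$ in a special group $\hU$ of order $|U|^2$. The commutator map of $\hU$ is bilinear over a separable quadratic $\FF_q$-algebra, and $x$ induces the Galois automorphism of that algebra. This gives a character of $N_S(\hU)$ that is nontrivial on $x$. A uniqueness property of $U$ allows us to evaluate the transfer of the character, and we never need to know whether $N_S(\hU)=S$. The idea of enlarging $2$-subgroups of $K$ so as to imitate the wreath product goes back to the classical standard form papers. In fusion systems it was used in \cite{LR} for an elementary abelian subgroup.

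The same proof gives the following statement about groups. It is a known consequence of the classification, and we record it because the argument needs no assumption on cores.

\begin{main}\label{T:group}
Let $x$ be an involution in a finite group $G$. Suppose that $F^*(C_G(x)/O_{2'}(C_G(x)))$ is the direct product of a cyclic $2$-group and a member of $\mathfrak{L}$. Then $G$ has a subgroup of index $2$.
\end{main}

This is deduced at the start of Section~\ref{S:centralizer}.

\subsection*{Notation}
Maps act on the right, and our terminology for fusion systems is that of \cite{AKO}. Throughout, $q=2^f$, and $H^\#$ is the set of nonidentity elements of a group $H$. A special $2$-group $P$ is \emph{semi-extraspecial} if $P/P_0$ is extraspecial for each subgroup $P_0$ of index $2$ in $Z(P)$. Recall that $\F=O^2(\F)$ if and only if $\foc(\F)=S$.

\section{Preliminary results}

\subsection{Forms}

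\begin{lemma}\label{L:bilinear}
Let $V,V'$ be finite $\FF_q$-spaces and let $\mu$ generate $\FF_q^\times$. If $\beta\colon V\times V\to V'$ is biadditive and $\beta(\mu v,\mu w)=\mu^2\beta(v,w)$ for all $v,w$, then $\beta$ is $\FF_q$-bilinear.
\end{lemma}
\begin{proof}
Write $\beta$ uniquely as a sum of maps $\beta_{ij}$ ($0\leq i,j<f$), where $\beta_{ij}$ is semilinear for $a\mapsto a^{2^i}$ in the first variable and for $a\mapsto a^{2^j}$ in the second. If $\beta_{ij}\neq0$, then $2^i+2^j\equiv2\pmod{q-1}$, and so $i=j=0$.
\end{proof}

Consider an $\FF_2$-space with a quadratic form $\mathfrak{q}$ whose polar form $(\ ,\ )$ is nondegenerate. For a nonzero singular vector $a$ and $m\in a^\perp$, the \emph{Eichler transformation} $\rho(a,m)$ is
\[
v\longmapsto v+(v,a)m+(v,m)a+\mathfrak{q}(m)(v,a)a .
\]
It is additive in $m$ and depends only on $m+\gen{a}$. If $m$ is nonzero and singular, then $\rho(a,m)=\rho(m,a)$. The maps $\rho(a,m)$ are exactly the isometries that fix $a$ and act trivially on $a^\perp/\gen{a}$. We also use the fact that an isometry which is trivial on $a^\perp$, for a singular vector $a$, is the identity.

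\subsection{Transfer}
The next lemma is a counting form of Thompson's transfer lemma. For the use of characteristic bisets in this context, see \cite{LyndTL}.

\begin{lemma}\label{L:transfer}
Let $\F$ be saturated on the $2$-group $S$, let $x$ be a fully centralized involution, and let $C_S(x)\leq H\leq S$. Let $y_1,\dots,y_r$ represent the $H$-classes of those $y\in x^\F\cap H$ with $|C_H(y)|=|C_S(x)|$.
\begin{enumerate}
\item If $H=S$, then $r$ is odd.
\item If $\lambda$ is a homomorphism from $H$ to an abelian group and $\prod_i\lambda(y_i)\neq1$, then $x\notin\foc(\F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is an $(S,S)$-biset $\Omega$, free on each side, such that $|\Omega/S|$ is odd, its orbits are twisted by morphisms of $\F$, and it is $\F$-stable on each side. Indeed, take the product over $S$ of the biset of \cite[Proposition~5.5]{BLO} with its opposite. Choose representatives $\omega$ for $\Omega/H$, write $s\omega=\omega'h_\omega$ for $s\in S$, and set $V(s)=\prod_\omega\lambda(h_\omega)$. Then $V$ is a homomorphism, and by left stability it is trivial on $\foc(\F)$.

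The orbits of length $2$ of $x$ on $\Omega/H$ contribute trivially to $V(x)$. A fixed point satisfies $x\omega=\omega y$ with $y\in x^\F\cap H$. By right stability, $c=|\{\omega\in\Omega\mid x\omega=\omega y\}|$ does not depend on $y\in x^\F$. The $H$-class of $y$ accounts for $c/|C_H(y)|$ fixed points. When $H=S$ the total number of fixed points is odd. Hence $c/|C_S(x)|$ is odd, and (a) follows. For general $H$, it follows that $c/|C_H(y)|$ is odd precisely when $|C_H(y)|=|C_S(x)|$. Thus $V(x)=\prod_i\lambda(y_i)$.
\end{proof}

\subsection{Localities}
We work in the subcentric linking locality $\Lc$ of $\F$; see \cite{Chermak} and \cite[Theorem~A]{Henke}. Its \emph{objects} are the subgroups of $S$ whose fully normalized conjugates have constrained normalizers. They are closed under $\F$-conjugacy and overgroups. We use the following properties.

For each object $P$, the normalizer $N_\Lc(P)$ is a finite group of characteristic $2$. It has $N_S(P)$ as a Sylow $2$-subgroup if $P$ is fully normalized. For $g\in\Lc$, let $S_g$ be the set of $s\in S$ for which $s^g$ is defined and lies in $S$. Then $S_g$ is an object, and conjugation by $g$ is an $\F$-morphism on it. Every $\F$-morphism defined on an object is obtained in this way. If $P\leq S_g$ is an object, then conjugation by $g$ is an isomorphism $N_\Lc(P)\to N_\Lc(P^g)$. In particular, a subgroup of $N_S(P)$ that is mapped into $S$ by this isomorphism lies in $S_g$. Also, each $2$-subgroup of $N_\Lc(P)$ is mapped into $S$ by such an isomorphism.

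\section{Structure of the involution centralizer}\label{S:centralizer}

\begin{hypothesis}\label{H:main}
$\F$ is a saturated fusion system on the $2$-group $S$, and $x$ is a fully centralized involution. Writing $T=C_S(x)$ and $\C=C_\F(x)$, we have $\C=\F_T(C)$ for a finite group $C$ with $F^*(C)=Q\times K$. Here $Q$ is a cyclic $2$-group containing $x$, and $K\in\mathfrak{L}$.
\end{hypothesis}

\begin{lemma}\label{L:tame}
The assumptions of Theorem~\ref{T:main} imply Hypothesis~\ref{H:main}.
\end{lemma}
\begin{proof}
The group $K$ tamely realizes $\K$ by \cite[Theorem~A]{BMO}. By \cite[Corollary~2.5]{Oliver}, a saturated system whose generalized Fitting subsystem is the product of its largest normal $2$-subgroup with such a $\K$ is realized by a finite group $C$ with $F^*(C)=O_2(C)K$. Clearly $O_2(C)\leq Q$. The image of $Q$ in $\Aut(K)$ centralizes a Sylow $2$-subgroup of $K$, so it lies in a long root subgroup. It is also strongly closed, so it is trivial. Thus $Q=O_2(C)$.
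\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:group}]
Choose a Sylow $2$-subgroup $S$ of $G$ containing one of $C_G(x)$. Then $\F_S(G)$ satisfies Hypothesis~\ref{H:main} with $C=C_G(x)/O_{2'}(C_G(x))$. Apply Proposition~\ref{P:central}, Theorem~\ref{T:noncentral} and the focal subgroup theorem.
\end{proof}

Hypothesis~\ref{H:main} is in force from now on. Put
\[
\begin{gathered}
\X=x^\F,\quad R=T\cap K,\quad Z=Z(R),\quad U=O_2(N_K(Z)),\quad W=U/Z,\\
L=O^{2'}(C_K(Z)),\quad L_0=O^2(L).
\end{gathered}
\]
Write $\tl u$ for the coset $uZ$, and use bars for images in $GL(W)$. Since $\Out(K)$ has a normal $2$-complement, so does $C/K$. Hence $\hyp(\C)=R$.

Up to central subgroups of odd order, $\ol L$ and $W$ are as follows, where $V$ is the natural module for the linear, unitary or orthogonal factor and $V_2$ is that for $SL_2(q)$.
\[
\begin{array}{c|c|c}
K&\ol L&W\\ \hline
L_n(q)&SL_{n-2}(q)&V\oplus V^*\\
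U_n(q)&SU_{n-2}(q)&V\\
\Omega^\pm_{2n}(q)&SL_2(q)\times\Omega^\pm_{2n-4}(q)&V_2\otimes V\\
E_6(q),\ {}^2E_6(q)&SL_6(q),\ SU_6(q)&\text{dimension }20\\
E_7(q)&\Omega^+_{12}(q)&\text{half-spin, dimension }32\\
E_8(q)&E_7(q)&\text{dimension }56
\end{array}
\]
A \emph{root element} always means a nonidentity element of a conjugate of $Z$. If $u$ is one, then $Z_u$, $U_u$ and $L_u$ are the corresponding conjugates of $Z$, $U$ and $L$.

The next three lemmas collect standard facts about $K$. They are read off from the table, the commutator relations, and the descriptions of root normalizers, automorphisms and involution centralizers in \cite[\S\S3--4]{CKS}, \cite{AS} and \cite[Chapters~2--4]{GLS3}.

\begin{lemma}\label{L:facts}
The following hold.
\begin{enumerate}
\item $Z$ is a long root subgroup of order $q$, and $U$ is special with center $Z$. Commutation induces a nondegenerate alternating $\FF_q$-bilinear form $B\colon W\times W\to Z$.
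\item $C_C(U)=Q\times Z$ and $C_{N_C(Z)}(W)=Q\times U$. For $z\in Z^\#$ we have $C_C(z)\leq N_C(Z)$ and $O_2(C_C(z))=O_2(C_C(Z))=Q\times U$.
\item $L_0$ is characteristic in $C_C(Z)$. It equals $L$ unless $K=\Omega^\pm_{2n}(2)$, in which case it has index $2$ and $L-L_0$ contains root elements. The $L_0$-module $W$ has no trivial composition factor, and its $B$-self-adjoint additive endomorphisms are the scalars in $\FF_q$.
\item Some $h\in N_K(Z)$ of odd order acts on $W$ as a generator $\mu$ of $\FF_q^\times$, and on $Z$ as $\mu^2$.
\item No nonidentity element of $\ol{N_C(Z)}$ centralizes an $\FF_q$-hyperplane of $W$.
\item Each involution $u\in U$ lies in $O^2(C_K(u))$.
\item Suppose $K$ is not unitary. Then the root elements in $U-Z$ generate $U$ modulo $Z$. For such an element $u$ we have $Z_u\leq U$, $Z\leq U_u$ and $C_U(u)\leq L_u$. If $q>2$, some element of odd order in $L_u$ normalizes $Z$ and acts on it as a scalar other than $1$.
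\end{enumerate}
\end{lemma}

If $K$ is not linear, let $A$ be the normal closure of $Z$ in the minimal parabolic overgroup of $R$ that does not normalize $Z$. When $K$ is unitary, $A$ may be identified with the Hermitian $2\times2$ matrices over $\FF_{q^2}$, and it is generated by root elements. Otherwise $A$ is a \emph{line}: a group of order $q^2$ all of whose involutions are root elements.

\begin{lemma}\label{L:two}
Let $q=2$.
\begin{enumerate}
\item The normalizer of $\ol{L_0}$ in $GL(W)$ has a subgroup of index at most $2$ that contains $\ol L$ with odd index. We say that elements outside this subgroup are of \emph{graph type}. If $K$ is linear, they interchange $V$ and $V^*$, and hence interchange the lines through $Z$ from the two $K$-classes of lines.
\item Suppose $K$ is not linear, and put $X=\gen{U^{N_K(A)}}$ and $M=C_C(A)$. Then $X$ acts irreducibly on $A$, as $\Omega_4^-(2)$ if $K$ is unitary and as $S_3$ otherwise. It centralizes $M/O_2(M)$. An element of graph type that normalizes $\ol M$ acts nontrivially on $\ol M/O_2(\ol M)\cong M/O_2(M)$.
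\item Suppose $K$ is not unitary. The image in $W$ of each root element of $U-Z$ lies in a totally singular subspace $\gen{\tl u_1,\tl u_2}$ whose three nonzero vectors are $L$-conjugate. For any such subspace, $\rho(\tl u_1,\tl u_2)\notin\ol{N_C(Z)}$.
\end{enumerate}
\end{lemma}

In (b), the element of graph type induces an outer automorphism on a factor $SU_{n-4}(2)$, $\Omega^\pm_{2n-6}(2)$, $L_3(2)\times L_3(2)$ or $L_3(4)$. In (c), note that for the exceptional groups every involution has commutator space of dimension greater than $2$ on $W$.

The third lemma is needed only in Lemma~\ref{L:field}. Call an automorphism of an untwisted group over $\FF_q$ \emph{algebraic} if it is a product of inner, diagonal and algebraic graph automorphisms. An element of $T$ acts algebraically on $K$ if and only if it centralizes $Z$.

\begin{lemma}\label{L:invols}
Let $K$ be $L_n(q)$, $\Omega^+_{2n}(q)$ or $E_6(q)$, with $q$ a square, and let $|Q|=2$. Let $y\in T-Q$ be an involution that is fully $\C$-centralized. Then one of the following holds.
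\begin{enumerate}
\item $y$ does not centralize $Z$. Then $C_\C(y)$ is not constrained, its hyperfocal subgroup is $C_R(y)$, and $Z(C_R(y))=C_Z(y)=[Z,y]$ has order $q^{1/2}$.
\item $y$ induces a graph automorphism, and $C_K(y)$ is a symplectic group over $\FF_q$ or is $F_4(q)$. Then $C_\C(y)$ is not constrained, its hyperfocal subgroup is $C_R(y)$, and $|Z(C_R(y))|=q^2$. Also $C_T(Z\gen{y})=\gen{x,y}C_R(y)$.
\item $y$ centralizes $Z$, and $C_C(y)$ has characteristic $2$. Then $C_C(y)/O_2(C_C(y))$ has a normal quasisimple subgroup. Each such subgroup is an untwisted group over $\FF_q$, and an element of $C_T(y)$ acts algebraically on it if and only if it acts algebraically on $K$.
\end{enumerate}
\end{lemma}

We next relate $C$ to $\Lc$. Let $\Delta$ be the set of subgroups $P\leq T$ with $x\in P$ and $P\cap K\neq1$. It contains the $\C$-centric subgroups, and $N_C(P)$ has characteristic $2$ for $P\in\Delta$ by the Borel--Tits theorem. So the members of $\Delta$ are objects of $\Lc$; see \cite{Henke}. Both $C$ and $C_\Lc(x)$ restrict to linking localities over $\C$ with object set $\Delta$. These are isomorphic by a map that is the identity on $T$ \cite[Theorem~A]{Henke}. We identify them, so that
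\[
C_{N_\Lc(P)}(x)=N_C(P)\qquad(P\in\Delta).
\]

\begin{lemma}\label{L:notU}
$\X\cap U=\varnothing$.
\end{lemma}
\begin{proof}
Let $u$ be a fully $\C$-centralized $C$-conjugate of an involution of $U$. By Lemma~\ref{L:facts}(f), $u\in\hyp(C_\C(u))$. If $u\in\X$, then a morphism $C_S(u)\to T$ sending $u$ to $x$ carries $C_\C(u)$ into $\C$. This puts $x$ in $\hyp(\C)=R$, which is false.
\end{proof}

The following uniqueness property is what makes the final transfer computable.

\begin{proposition}\label{P:unique}
Let $U'$ be a semi-extraspecial normal subgroup of $T$ with $U'\cap Q=1$, $|U'|=|U|$ and $|Z(U')|=q$. Then $QU'=QU$.
\end{proposition}
\begin{proof}
We work in $T/Q$. A normal subgroup that is not contained in $Z$ meets $U$ outside $Z$, by Lemma~\ref{L:facts}(b), and so it contains $Z$. Hence $Z(U')=Z$. Put
\[
I=U\cap U',\qquad J=[U,U']Z\leq I,\qquad E=\ol{U'}\cong U'/I .
\]
The group $E$ is elementary abelian, and it acts $\FF_q$-linearly and quadratically on $W$. By the three subgroups lemma, $[J,I]=1$. Any two elements $g,g'\in U'$ commute as automorphisms of $U$. Comparing $u^{gg'}$ with $u^{g'g}$ gives
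\[
[u,g,g']=[u,g',g]\qquad(u\in U).
\]

Fix a nonzero $T$-invariant homomorphism $\psi\colon Z\to\FF_2$. Define $\pi\colon U'\to\Hom(J/Z,\FF_2)$ by $g\mapsto\psi([\,\cdot\,,g])$. This map is onto because $U'$ is semi-extraspecial, and it is trivial on $I$. If $\pi(g)=0$, the displayed identity gives $\psi([u,g,g'])=0$ for all $u\in U$ and $g'\in U'$. Then $[U,g]\leq Z$, so $g\in I$. Thus $E$ is dual to $J/Z=[W,E]$. Since $[W,E]^\perp=C_W(E)$, we obtain
\begin{equation}\label{E:iso}
E\cong W/C_W(E)\quad\text{as $T$-modules.}
\end{equation}
It suffices to prove $E=1$, so assume otherwise.

If $K$ is exceptional, then \eqref{E:iso} makes $W$ a failure of factorization module for $\ol LE$. None of the four modules in the table appears in the list of such modules \cite[Theorems~1 and~2]{MS}.

Suppose $K$ is orthogonal. Let $R_1$ be the intersection of $\ol R$ with the factor $SL_2(q)$. It centralizes $E$, so $[W,R_1]\leq C_W(E)$ by \eqref{E:iso}. The only $\FF_q$-linear elements of $\ol T$ that centralize $[W,R_1]$ are those of $R_1$. So $E\leq R_1$, and $|E|\leq q<|W/C_W(E)|$. This contradicts \eqref{E:iso}.

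Suppose finally that $K$ is linear or unitary. Call a subspace of $W$ \emph{split} if, in the respective cases, it is the sum of its intersections with $V$ and $V^*$, or it is an $\FF_{q^2}$-subspace. An element $g\in E-\ol R$ would interchange $V$ and $V^*$, or fail to be $\FF_{q^2}$-linear, so it would centralize no nonzero split subspace. But $1\neq[\ol R,g]\leq E\cap\ol R$, and $g$ centralizes the split subspace $[W,E\cap\ol R]$. Thus $E\leq\ol R$, and $|C_E(R)|\leq|Z(\ol R)|=q$. On the other hand, $C_W(E)$ is a proper split subspace, and in the linear case it contains neither $V$ nor $V^*$. So $R$ has at least $q^2$ fixed points on $W/C_W(E)$. This again contradicts \eqref{E:iso}.
\end{proof}

\section{The $2$-central case}

In this section $T=S$. The aim is the following result.

\begin{proposition}\label{P:central}
If $T=S$, then $\F\neq O^2(\F)$.
\end{proposition}

It is the combination of the next three lemmas. Note that $\Omega_1(Z(S))\leq\gen{x}\times Z$. By Lemma~\ref{L:notU}, it follows that $\X\cap Z(S)\subseteq xZ$.

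\begin{lemma}
If $S/R$ is abelian, then $x\notin\foc(\F)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:transfer} to the quotient map $S\to S/R$. The number of elements $y_i$ is odd, and each lies in $xR$.
\end{proof}

\begin{lemma}
If $|Q|>2$, then $\F=\C$. In particular, $\hyp(\F)=R<S$.
\end{lemma}
\begin{proof}
Let $\alpha\in Q$ have order $4$, and let $\Gamma$ be the set of $\F$-conjugates of $\gen{\alpha}$ in $S$. As $\gen{\alpha}\norm C$, each involution $y$ lies in at most one member of $\Gamma$. That member is therefore normal in $C_S(y)$.

We claim that the members of $\Gamma$ commute. If not, choose noncommuting members $\gen{\alpha_1}$ and $\gen{\alpha_2}$ generating a subgroup of least order. In this subgroup the normal closure of each $\alpha_i$ is proper, hence abelian. So $c=[\alpha_1,\alpha_2]$ is central in it, and $[\alpha_1^2,\alpha_2^2]=c^4=1$. Hence $\alpha_1^2$ normalizes $\gen{\alpha_2}$, and $\alpha_2^2$ normalizes $\gen{\alpha_1}$. This gives $c^2\in\gen{\alpha_1}\cap\gen{\alpha_2}=1$. Now each $\alpha_i$ centralizes the square of the other, and the same argument gives $c=1$. The claim follows.

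Let $\gen{\beta}\in\Gamma$. Since $\beta$ lies in an abelian normal subgroup of $S$, it acts quadratically on $W$. So $\beta^2\in Q\times U$, and $\beta^2=xu$ with $u\in U$ by Lemma~\ref{L:notU}. Then $[C_U(u),\beta]\leq U\cap\gen{\beta}=1$. By Lemma~\ref{L:facts}(e), $\beta\in Q\times U$. It follows that $u\in Z$, so $\beta$ centralizes $U$ and lies in $Q\times Z$. Therefore $\beta^2=x$, and $\Gamma=\{\gen{\alpha}\}$.

Suppose $y\in\X-\{x\}$, and choose $\varphi\in\Hom_\F(C_S(y),S)$ with $y^\varphi=x$. If $y$ centralized $\alpha$, then $\gen{\alpha^\varphi}$ would be a second member of $\Gamma$. So every element of $\X-\{x\}$ inverts $\alpha$. In particular, $y$ does not centralize $U$. As $y$ inverts its commutators with elements of $U$, it is $U$-conjugate to $yk$ for some involution $k\in C_U(y)$. Then $xk^\varphi\in\X-\{x\}$, so $k^\varphi$ inverts $\alpha$. Hence $k^\varphi$ is conjugate under $\alpha$ to $xk^\varphi$. This gives $k\in\X\cap U$, contrary to Lemma~\ref{L:notU}. Thus $\X=\{x\}$, and $\F=\C$ by Alperin's fusion theorem.
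\end{proof}

\begin{lemma}\label{L:field}
If $|Q|=2$ and $S/R$ is nonabelian, then $\foc(\F)<S$.
\end{lemma}
\begin{proof}
Here $S/QR$ is noncyclic, so $K$ is as in Lemma~\ref{L:invols}. Moreover, $S_0=C_S(Z)$ is a proper subgroup with cyclic quotient. Let $\nu\colon S\to C_2$ be the surjection that is trivial on $S_0$. It is constant on $\C$-classes, and we show that it is constant on $\F$-classes.

First, $\X\cap xZ=\{x\}$. Otherwise $xZ\subseteq\X$, by Lemma~\ref{L:facts}(d). Then some element of $N_\Lc(S)$ sends $xz$ to $x$, where $1\neq z\in Z\cap Z(S)$, and it sends $x$ to $xz'$ for some $z'\in Z^\#$. It maps $C_C(z)$ onto $C_C(z')$, so it normalizes $Z(O_2(C_C(z)))=\gen{x}Z$. The orbit of $x$ under $N_\Lc(\gen{x}Z)$ is therefore $xZ$, which has even length. This is impossible, as the Sylow subgroup $S$ fixes $x$.

For each fully $\C$-centralized $y\in\X-\{x\}$, choose $\psi\in\Hom_\F(C_S(y),S)$ such that $y^\psi=x$ and $y'=x^\psi$ is fully $\C$-centralized. Both $\gen{x,y}$ and $\gen{x,y'}$ are fully $\F$-centralized. So $\psi$ is an isomorphism from $C_\C(y)$ to $C_\C(y')$. Every centric subgroup contains $x$, so by Alperin's fusion theorem $\F$ is generated by $\C$ and these maps $\psi$.

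If $y$ is as in Lemma~\ref{L:invols}(a), then so is $y'$, by a comparison of hyperfocal subgroups, and $C_Z(y)^\psi=C_Z(y')$. But $y$ is conjugate to $yz$ for $z\in C_Z(y)^\#$. Hence $xz^\psi\in\X$, against the preceding observation. So case (a) never occurs, and $y$ and $y'$ are both in case (b) or both in case (c).

In case (b), $C_{S_0}(y)=\gen{x,y}\hyp(C_\C(y))$, and similarly for $y'$. In case (c), $\psi$ extends to an isomorphism $C_C(y)\to C_C(y')$ by uniqueness of models. It preserves the property of acting algebraically on a normal quasisimple subgroup modulo $O_2$. In either case $C_{S_0}(y)^\psi=C_{S_0}(y')$. Thus $\psi$ induces an isomorphism between subgroups of the cyclic group $S/S_0$, and so it preserves $\nu$.
\end{proof}

\section{The noncentral case: doubling $Z$}\label{S:Z}

For the rest of the paper, $T<S$. Replacing $x$ by a conjugate, we may assume that $\gen{x}Z$ is fully normalized. Fix $t\in N_S(T)-T$ with $t^2\in T$, and set
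\[
N_1=N_\Lc(\gen{x}Z).
\]
The argument for $Q$ in the first lemma is taken from \cite{Lynd,LR}.

\begin{lemma}\label{L:t}
We have $Q=\gen{x}$. The group $N_1$ contains $t$, normalizes $U$, $Z$ and $L_0$, and is transitive on $xZ$.
\end{lemma}
\begin{proof}
As $x^t\in\Omega_1(Z(T))$, Lemma~\ref{L:notU} gives $x^t=xz$ for some $z\in Z^\#$. The cyclic group $Q^t$ is normal in $T$ and meets $R$ trivially. So it lies in $C_T(R)=Q\times Z$. Since $xz$ is not a square in this group, $|Q|=2$.

As $t^2\in T$, the element $t$ normalizes $\gen{x,z}$, and hence $C_\Lc(\gen{x,z})=C_C(z)$. So it normalizes $Z(O_2(C_C(z)))=\gen{x}Z$. The group $N_1$ normalizes $C_\Lc(\gen{x}Z)=C_C(Z)$. It therefore normalizes $L_0$, $U=[O_2(C_C(Z)),L_0]$ and $Z$. Transitivity follows from $x^t=xz$ and Lemma~\ref{L:facts}(d).
\end{proof}

Define $Y=C_{N_1}(W)$. Then $Y\norm N_1$ and $C_Y(x)=\gen{x}\times U$.

\begin{lemma}\label{L:Y}
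$Y$ is transitive on $xZ$.
\end{lemma}
\begin{proof}
Suppose first that $q>2$. By Lemma~\ref{L:facts}(c), $N_1$ acts semilinearly on $W$ and $Z$. So it acts on $xZ$ as a subgroup of $A\Gamma L_1(q)$. The groups $\gen{h}$ and $\gen{h^t}$ induce the same maps on $Z$ but fix different points of $xZ$. Hence $C_{N_1}(Z)$ induces a nontrivial translation of $xZ$, and then all translations. Now $C_{N_1}(Z)$ is $\FF_q$-linear on $W$, while $h$ is a scalar. So $[C_{N_1}(Z),h]\leq Y$, and this subgroup still induces all translations.

Now let $q=2$, so that $N_1=C_C(z)\gen{t}$. We are done if $\ol t\in\ol T$. Otherwise, by Lemma~\ref{L:two}(a), $T=\gen{x}\times R$ and every element of $N_1-C_C(z)$ is of graph type.

Suppose $K$ is linear, and let $\ell=\gen{z,u}$ be a line in $U$. For $y\in x\ell$, choose a morphism $\varphi$ on $\gen{x}\ell$ with $y^\varphi=x$, and let $c(y)$ be the $K$-class of $\ell^\varphi$. This does not depend on $\varphi$, since $C=\gen{x}\times K$. Taking $\varphi$ to be conjugation by $t$ shows that $c(xz)$ is the class of lines not containing $\ell$. As $\Aut_K(\ell)=S_3$, the same is true of $c(xu)$. But the same reasoning for the line $\ell^t$, pulled back by $t$, shows that $c(xu)\neq c(xz)$. This is a contradiction.

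Suppose $K$ is not linear, and use the notation of Lemma~\ref{L:two}(b). We claim that $t$ normalizes $A$ and $\Aut_X(A)$. If $K$ is not unitary, this holds because $A/Z=C_W(T)$ and $\Aut_X(A)=GL(A)$. If $K$ is unitary, then $H^1(SU_{n-2}(2),V)=0$ as $n\geq7$ \cite{JP}, and $L$ is perfect. So the complements to $U$ in $L$ are conjugate. It follows that $t$ permutes the root elements in $L-U$. The group $A$ is generated by $z$ and the four root elements lying over the involution of $Z(\ol R)$. Hence $t$ permutes these five generators. Since $X$ induces $A_5$ on them, the claim follows.

Thus $X$ and $X^t$ lie in $N_\Lc(\gen{x}A)$ and induce the same irreducible group on $A$. They fix different points of $xA$. Therefore $\gen{X,X^t}$ induces every translation of $xA$. In particular, it contains an element that centralizes $A$ and sends $x$ to $xz$. This element lies in $N_1-C_C(z)$ and centralizes $M/O_2(M)$, contrary to Lemma~\ref{L:two}(b).
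\end{proof}

It follows that $N_1=YN_C(Z)$ and that $Y$ has order $2q|U|$. As $Y$ is a normal $2$-subgroup of $N_1$, it lies in $S$. Put $D=C_Y(U)$.

\begin{lemma}\label{L:D}
The following hold.
\begin{enumerate}
\item $Y=UD$, $|D|=2q^2$, and $Y/Z$ is elementary abelian.
\item $[D,L_0]=1$ and $[D,L]\leq Z$.
\item $D$ has an abelian subgroup $\hZ\norm N_1$ of order $q^2$ such that $x\notin\hZ$ and $C_{\hZ}(x)=[\hZ,x]=Z$. If $q>2$, then $\hZ$ is characteristic in $Y$. If $q=2$, then $\hZ$ is a four group and $Y$ is extraspecial.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $L_0$ centralizes $x$ and $Z$, so $[Y,L_0]\leq\gen{x}U$. As $L_0=O^2(L_0)$, it centralizes $Y/U$. On the other hand, $Y/UD$ embeds in $\Hom(W,Z)/\Inn(U)$, which has no trivial $L_0$-composition factor. Thus $Y=UD$. Moreover, $L_0$ centralizes $D/Z$ and $Z$, and so it centralizes $D$. An element of $D-\gen{x}Z$ does not commute with $x$. Its square lies in $\gen{x}Z$ but not in $xZ$, so it lies in $Z$. This proves (a).

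For (b), it remains to consider $K=\Omega^\pm_{2n}(2)$. Let $w\in L-L_0$ be a root element and let $d\in D-\gen{x,z}$. Then $[w,d]\in D\cap C_C(z)=\gen{x,z}$. We have $w\notin\X$ and $xw\in\X$, because $w$ is $K$-conjugate to $z$. This rules out $w^d=xw$. It also rules out $w^d=xzw$, which would give $(xw)^d=w$. So $[w,d]\in Z$.

If $q=2$, then $D\cong D_8$. We take $\hZ$ to be its four subgroup not containing $x$. If $q>2$, take $\hZ=[D,h]$, which has index $2$ in $D$. The $\gen{h}$-modules $\hZ/Z$ and $Z$ are isomorphic. So $\hZ/Z$ may be viewed as a $1$-dimensional $\FF_q$-space on which $h$ acts as $\mu$. By Lemma~\ref{L:bilinear}, its commutator map is bilinear and alternating, hence zero. Thus $\hZ$ is abelian. Finally, $|[g,Y]|\leq2$ for $g\in\hZ$, while $[g,Y]=Z$ for $g\in Y-\hZ$. So $\hZ$ is characteristic.
\end{proof}

Set $Y_0=U\hZ=C_Y(\hZ)$. We identify $Y_0/\hZ$ with $W$.

\section{The noncentral case: doubling $U$}

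Let $N_2=N_\Lc(Y)$. An element of $C_{N_2}(x)$ normalizes $C_Y(x)=\gen{x}U$, so $C_{N_2}(x)=N_C(Z)$. By Lemma~\ref{L:Y}, the stabilizer of the coset $xZ$ in $N_2$ is $YN_C(Z)$. Most of this section is spent on the following statement.

\begin{proposition}\label{P:translations}
$N_2$ normalizes $\hZ$. Moreover, $W$ is spanned by vectors $\tl u$ for which some $\tau\in N_2$ centralizes $Y_0/\hZ$ and satisfies $x^\tau=xu$.
\end{proposition}

We begin by producing candidates for $\tau$. Let $u$ be a root element with $Z_u\leq R$. Conjugating $D$ by an element of $K$, we obtain $\tau_u\in N_\Lc(\gen{x}Z_u)$ with
\[
x^{\tau_u}=xu,\qquad[O^2(L_u),\tau_u]=1,\qquad[L_u,\tau_u]\leq Z_u .
\]

If $K$ is not unitary, let $u$ be any root element in $U-Z$. Put $\tau=\tau_u$ and $U_1=C_U(u)$, and let $\Pi$ be the $\FF_q$-span of $\tl u$.

If $K$ is unitary, let $\Pi=(A\cap U)/Z$, an isotropic $\FF_{q^2}$-point of $W$, and put $U_1=C_U(A)$. Choose $u\in A\cap U$ to be a nonzero matrix with zero diagonal such that $T$ fixes $\tl u$. Write $u$ as a product of root elements $z_i\in A$. Each $\tau_{z_i}$ centralizes $AU_1\leq L_{z_i}$. We let $\tau$ be the product of the $\tau_{z_i}$ in $N_\Lc(\gen{x}A)$. The elements of $\ol{N_C(Z)}$ that centralize $\Pi^\perp$ are the unitary transvections with center $\Pi$, and these are induced by $A$.

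In both cases $U_1/Z=\Pi^\perp$, $x^\tau=xu$, and $\tau$ centralizes $Z$ and normalizes $U_1$. It centralizes $U_1$, except possibly when $K=\Omega^\pm_{2n}(2)$.

\begin{lemma}\label{L:tau}
$\tau\in N_2$.
\end{lemma}
\begin{proof}
Put $y=xu$. Conjugation by $\tau$ maps $N_1$ onto $N_\Lc(\gen{y}Z)$. The latter group contains $Y$, because $Y/Z$ is abelian. It suffices to show that $Y$ centralizes $U^\tau/Z$, since then $Y=Y^\tau$.

If $K$ is not unitary, then $Y$ centralizes the hyperplane $U_1/Z$ of $U^\tau/Z$. As $N_1=YN_C(Z)$, Lemma~\ref{L:facts}(e) gives what is needed.

If $K$ is unitary, then $y^{TY}=yZ$, so $C_{TY}(y)$ has order $|T|$. It is therefore a Sylow $2$-subgroup of $N_C(Z)^\tau$. Its normal subgroup $U'=C_{Y_0}(y)$ meets $\hZ$ in $Z$ and covers $Y_0/\hZ$. So $U'$ is semi-extraspecial of order $|U|$. By Proposition~\ref{P:unique}, $U^\tau\leq\gen{y}U'\leq Y$.
\end{proof}

\begin{lemma}
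Proposition~\ref{P:translations} holds when $q>2$.
\end{lemma}
\begin{proof}
The first assertion is in Lemma~\ref{L:D}(c). The element $\tau$ acts on $W=Y_0/\hZ$, preserving $B$ and centralizing $\Pi^\perp$. So it acts as $1+c$ with $c\colon W/\Pi^\perp\to\Pi$. Since $\tau$ preserves $B$, we have $B(vc,w)=B(v,wc)$, and so $c$ is $\FF_q$-linear.

There is $k\in N_K(Z)$ that centralizes $u$ and $\Pi$ and acts on $Z$ as a scalar $\kappa\neq1$. If $K$ is not unitary, this is Lemma~\ref{L:facts}(g). If $K$ is unitary, take $k$ to act as $\operatorname{diag}(\mu,\mu^{-1})$ on the isotropic $2$-space defining $A$. Then $k$ acts on $W/\Pi^\perp$ as $\kappa$, and on $\Hom_{\FF_q}(W/\Pi^\perp,\Pi)$ as $\kappa^{-1}$.

The element $\tau^k\tau^{-1}$ centralizes $x$ and $U_1$, so it lies in $N_C(Z)$. If $K$ is not unitary, it is trivial on $W$, and so $c=0$. If $K$ is unitary, it acts as a unitary transvection with center $\Pi$. These transvections correspond to an $\FF_q$-subspace of $\Hom_{\FF_q}(W/\Pi^\perp,\Pi)$, which must therefore contain $c$. After multiplying $\tau$ by an element of $A$, we again have $c=0$. The conjugates of the vectors $\tl u$ under $L$ span $W$, so the lemma follows.
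\end{proof}

For the next three lemmas let $q=2$. Write $\hZ=\gen{z,e}$. Then
\[
Y/Z=W\perp\gen{\tl x,\tl e}
\]
is an orthogonal space on which $N_2$ acts, and $\tl x,\tl e$ is a hyperbolic pair. The stabilizer of $\tl x$ has fixed space $\gen{\tl x,\tl e}$. So for each $v\in\tl x^{N_2}$, the stabilizer of $v$ fixes exactly one singular vector not orthogonal to $v$. Denote it by $p(v)$. Thus $p(\tl x)=\tl e$, and $p$ commutes with the action of $N_2$.

The element $\tau$ fixes $\Pi$ pointwise. On the subquotient of $Y/Z$ given by the orthogonal space of $\Pi$ modulo $\Pi$, it centralizes the hyperplane orthogonal to the singular vector $\tl x$. So it acts trivially on that subquotient.

\begin{lemma}\label{L:lines}
If $q=2$ and $K$ is not unitary, then $\tau_u$ acts on $Y/Z$ as $\rho(\tl u,\tl e)$.
\end{lemma}
\begin{proof}
By the last remark, $\tau_u$ acts as $\rho(\tl u,m)$ for some $m$. Since $\tl x^{\tau_u}=\tl x+\tl u$, we have $(m,\tl x)=1$. If $\tau_u$ centralizes $U_1$, then we may take $m=\tl e+\delta\tl x$ with $\delta\in\FF_2$.

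When $K=\Omega_{2n}^\pm(2)$, write $\tl u=v_1\otimes a$, where $V_2=\gen{v_1,v_2}$ and $a\in V$ is singular. Put $\tl u'=v_2\otimes a$. The image of $U_1\cap O^2(L_u)$ in $W$ is $\gen{\tl u,\tl u'}^\perp$. Hence in all cases
\[
m=\tl e+\delta\tl x+\varepsilon\tl u'
\]
with $\delta,\varepsilon\in\FF_2$, where the last term occurs only for orthogonal $K$. The action of $\tau_u$ on $Y/Z$ is determined by $u$. So $\delta$ and $\varepsilon$ are constant on $L$-orbits.

Take a subspace $\gen{\tl u_1,\tl u_2}$ as in Lemma~\ref{L:two}(c), and put $\tl u_3=\tl u_1+\tl u_2$. A direct computation shows that $\tau_{u_1}\tau_{u_2}\tau_{u_3}$ fixes $\tl x$ and acts on $W$ as
\[
\rho(\tl u_1,\tl u_2)^\delta\prod_{i=1}^3\rho(\tl u_i,\tl u_i')^\varepsilon .
\]
This map must therefore lie in $\ol{N_C(Z)}$. If $K$ is not orthogonal, Lemma~\ref{L:two}(c) gives $\delta=0$.

Let $K$ be orthogonal. Then $\rho(v_1\otimes a,v_2\otimes a)=1\otimes s_a$, where $s_a$ is the symplectic transvection of $V$ with center $a$. First take $\tl u_i=v_1\otimes a_i$, where $\gen{a_1,a_2}$ is totally singular. Then $\prod_is_{a_i}=\rho(a_1,a_2)\in\Omega(V)$, and so $\delta=0$ as before. Next take $\gen{\tl u_1,\tl u_2}=V_2\otimes a$. The displayed map is now $\rho(\tl u_1,\tl u_2)^\varepsilon$, and so $\varepsilon=0$.
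\end{proof}

\begin{lemma}\label{L:unitary}
If $q=2$ and $K$ is unitary, then some element of $\tau A$ acts on $Y/Z$ as $\rho(\tl u,\tl e)$.
\end{lemma}
\begin{proof}
We have $\tl e^\tau=\tl e+c\tl u$ for some $c\in\FF_4$, and this vector is $p(\tl x+\tl u)$. The group $L$ is transitive on the nonzero singular vectors of $W$, which are the isotropic vectors of the Hermitian form. So $\tl x+w\in\tl x^{N_2}$ for every singular $w\in W$. As $\tau$ is an isometry centralizing $U_1$,
\[
w^\tau\equiv w+(w,\tl u)\tl e+(w,c\tl u)\tl x\pmod\Pi\qquad(w\in W).
\]
If $c\notin\FF_2$, choose a singular $w$ with $(w,\tl u)=0$ and $(w,c\tl u)=1$. Then $(\tl x+w)^\tau\in W$, contrary to Lemma~\ref{L:notU}.

Suppose $c=1$. Then $G=\gen{L,\tau}$ fixes $\tl x+\tl e$. So it permutes the pairs of singular vectors with sum $\tl x+\tl e$. These are the pairs $\{\tl x+w,\tl e+w\}$, where $w\in W$ is singular or zero. The subgroup $L$ fixes $\{\tl x,\tl e\}$ and is transitive on the other pairs, while $\tau$ moves $\{\tl x,\tl e\}$. Thus $G$ induces a $2$-transitive group of degree $2^{m-1}(2^m\pm1)$, where $m=n-2\geq5$. A point stabilizer in this group has a normal subgroup $SU_m(2)$. The degree is not a prime power, and no group in the list of almost simple $2$-transitive groups \cite{Cameron} has such a point stabilizer.

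Hence $c=0$. Now $\tau$ fixes $\tl e$, and it induces an isometry of $\tl e^\perp/\gen{\tl e}\cong W$ that centralizes $\Pi^\perp$. The only nontrivial isometry of this kind is the unitary transvection with center $\Pi$. So we may multiply $\tau$ by an element of $A$ to make it trivial on $\tl e^\perp/\gen{\tl e}$. It then acts as $\rho(\tl e,\tl u)$.
\end{proof}

\begin{lemma}
Proposition~\ref{P:translations} holds when $q=2$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{L:lines} and \ref{L:unitary}, $N_2$ induces $\rho(\tl e,w)$ for every $w\in W$. These maps are transitive on the set $\Sigma$ of singular vectors not orthogonal to $\tl e$. So $p(v)=\tl e$ for all $v\in\Sigma$. Let $g\in N_2$. As $\Sigma$ spans $Y/Z$, some $v\in\Sigma$ is not orthogonal to $\tl e^g$. Then $v^{g^{-1}}\in\Sigma$, and so $\tl e^g=p(v)=\tl e$. Thus $N_2$ normalizes $\hZ$, and the rest is clear.
\end{proof}

This proves Proposition~\ref{P:translations}. Define
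\[
Y_1=C_{N_2}(Y_0/\hZ),\qquad\hU=C_{Y_1}(\hZ),\qquad\hW=\hU/\hZ .
\]

\begin{lemma}\label{L:Uhat}
We have $Y_1=\hU\gen{x}$ and $|\hU|=|U|^2$. The groups $\hZ$ and $\hW$ are elementary abelian, and $C_{\hW}(x)=[\hW,x]=W$.
\end{lemma}
\begin{proof}
Let $\tau$ and $u\notin Z$ be as in Proposition~\ref{P:translations}. For $v\in U$, write $v^\tau=ve$ with $e\in\hZ$. As $\tau$ centralizes $Z$, we have $v^2=(ve)^2$, and so $e^2=1$. From $[xu,ve]=[x,v]^\tau=1$ we get $[x,e]=[u,v]$. As $v$ varies, $e$ therefore runs over all cosets of $Z$ in $\hZ$. So $\hZ$ is elementary abelian, and the involutions in $x\hZ$ are the elements of $xZ$.

It follows that the stabilizer of $x\hZ$ in $Y_1$ is $YC_{Y_1}(x)=Y$. By Proposition~\ref{P:translations}, the map $g\mapsto[x,g]\hZ$ induces an $L_0$-isomorphism $Y_1/Y\to W$. Hence $Y_1=Y[Y_1,L_0]$. Since $L_0$ centralizes $\hZ$, so does $[Y_1,L_0]$. This gives $Y_1=\hU\gen{x}$, $\hU\cap Y=Y_0$ and $|\hU|=|U|^2$.

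Now $[\hU,U]\leq\hZ\leq Z(\hU)$, and $\hZ$ has exponent $2$. So all commutators and squares in $\hU$ centralize $U$. They also lie in $Y_0$, and $C_{Y_0}(U)=\hZ$. Thus $\hW$ is elementary abelian. The action of $x$ on $\hW$ is given by the isomorphism above.
\end{proof}

\section{The noncentral case: transfer}

Write $\hW$ and $\hZ$ additively, and let $b\colon\hW\times\hW\to\hZ$ be the commutator map. It restricts to $B$ on $W$.

\begin{lemma}\label{L:algebra}
There is a homomorphism $\lambda$ from $\Aut(\hU)$ to a cyclic group such that $\lambda(x)\neq1$ and the following holds. If $y\in\Aut(\hU)$ is an involution with $\lambda(y)\neq1$, and $U'=C_{\hU}(y)$, then
\begin{enumerate}
\item $U'$ is semi-extraspecial of order $|U|$, and its center is $Z'=C_{\hZ}(y)=[\hZ,y]$, of order $q$;
\item $[\hW,y]=U'\hZ/\hZ$; and
\item $[u,\hU]=\hZ$ for each $u\in U'\hZ-\hZ$.
\end{enumerate}
\end{lemma}
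\begin{proof}
The element $h$ has odd order, and it acts as $\mu$ on both $W$ and $\hW/W$. So $\hW$ is an $\FF_q$-space on which $h$ acts as $\mu$. Likewise $\hZ$ is a $2$-dimensional $\FF_q$-space on which $h$ acts as $\mu^2$. The actions of $x$ and $L_0$ are linear, and $b$ is bilinear by Lemma~\ref{L:bilinear}.

Choose a linear functional $\phi_1$ on $\hZ$ that is nonzero on $Z$, and put $\phi_0(e)=\phi_1(e+e^x)$. Set $b_i=\phi_i\circ b$. For $v\in\hW$ and $w\in W$,
\[
b_0(v,w)=\phi_1(B(v+v^x,w)).
\]
So $b_0$ vanishes on $W\times W$ and pairs $\hW/W$ perfectly with $W$. Thus $b_0$ is nondegenerate. Define a linear map $J$ on $\hW$ by $b_1(v,w)=b_0(vJ,w)$. It is self-adjoint for $b_0$, it commutes with $L_0$, and $J^x=J+1$. The last relation gives $\hW=W\oplus WJ$.

The map $d=J^2+J$ commutes with $x$, so it preserves $W$. On $W$ we have $\phi_1(B(w,w'))=b_0(wJ,w')$, so $d$ restricts to a $B$-self-adjoint $L_0$-endomorphism. By Lemma~\ref{L:facts}(c), this restriction is a scalar. As $d$ commutes with $J$, it is a scalar on $\hW$. Hence
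\[
\Al=\FF_q[J]\cong\FF_{q^2}\quad\text{or}\quad\FF_q\times\FF_q ,
\]
and $x$ induces the nontrivial $\FF_q$-automorphism of $\Al$. Make $\hZ$ an $\Al$-module by requiring $b(va,w)=b(v,w)a$. Then $\hZ$ is free of rank $1$, and $b$ is a nondegenerate $\Al$-bilinear form. In particular, $\hZ=Z(\hU)$.

The forms $\psi\circ b$, for $\psi\in\Hom(\hZ,\FF_2)$, are permuted by $\Aut(\hU)$. If $\beta$ is any nondegenerate form among them, then they are exactly the forms $\beta(va,w)$ with $a\in\Al$. So $\Aut(\hU)$ normalizes $\Al$, and it acts semilinearly on $\hW$ and $\hZ$. If $\Al$ is a field, let $\lambda$ be the resulting map to the cyclic group $\Aut(\Al)$. Otherwise, let $\lambda$ be the action on the two factors of $\Al$. In each case $\lambda(x)\neq1$.

Let $y$ be an involution with $\lambda(y)\neq1$. Its fixed ring in $\Al$ is a field of order $q$, and some $a\in\Al$ satisfies $a^y=a+1$. By Galois descent, $\hW$ and $\hZ$ are free $\FF_2\gen{y}$-modules. Also $b$ restricts to a nondegenerate form over the fixed field on $C_{\hW}(y)$, with values in $Z'$. Since $H^1(\gen{y},\hZ)=0$, the group $U'$ covers $C_{\hW}(y)$. This proves (a) and (b). In (c), the group $[u,\hU]$ is an $\Al$-submodule of $\hZ$ containing $Z'$, so it is $\hZ$.
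\end{proof}

The $2$-subgroup $TY_1$ of $N_2$ can be conjugated into $S$. We may then conjugate again to make $\hU$ fully normalized. Both conjugations are defined on $T$, so they carry $x$ to a fully centralized involution and transport all of the subgroups constructed above. We may therefore assume that $\hU$ is fully normalized and that
\[
TY_1\leq H:=N_S(\hU).
\]
Let $\mathcal{N}=N_\F(\hU)$, a saturated fusion system on $H$. We regard $\lambda$ as a homomorphism on $H$. It is constant on $\mathcal{N}$-classes.

\begin{lemma}\label{L:key}
Let $y\in\X\cap H$ satisfy $|C_H(y)|=|T|$ and $\lambda(y)\neq1$. Then $y$ is $\mathcal{N}$-conjugate to $x$.
\end{lemma}
\begin{proof}
As $x$ is fully centralized, there is $g\in\Lc$ with $C_H(y)^g=T$ and $y^g=x$. Let $U'$ and $Z'$ be as in Lemma~\ref{L:algebra}. Then $U'\norm C_H(y)$ and $y\notin U'$. By Proposition~\ref{P:unique}, $(\gen{y}U')^g=\gen{x}U$. Passing to commutator subgroups gives $Z'^g=Z$.

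Put $Y'=\gen{y}U'\hZ$. It has order $|Y|$, and $Y'/Z'$ is abelian. So $Y'$ normalizes the object $\gen{y}Z'$, and $Y'^g$ is a subgroup of $N_1$ that centralizes $W$. Hence $Y'^g=Y$, and in particular $Y'\leq S_g$. By Lemma~\ref{L:algebra}(b), $\hU$ normalizes $Y'$. Therefore $\hU^g\leq N_2$.

As $N_2$ normalizes $\hZ$, the subgroup $E=\hZ^{g^{-1}}$ of $Y'$ is normalized by $\hU$. It has order $q^2$. If $E$ contained an element of $yU'\hZ$, then it would cover $[\hW,y]$, which has larger order. If it contained an element of $U'\hZ-\hZ$, then it would properly contain $\hZ$, by Lemma~\ref{L:algebra}(c). So $E=\hZ$.

Thus $\hZ^g=\hZ$ and $(U'\hZ)^g=C_Y(\hZ)=Y_0$. It follows that $\hU^g$ centralizes both $\hZ$ and $Y_0/\hZ$. By the definition of $\hU$, we conclude that $\hU^g=\hU$. Conjugation by $g$ is therefore a morphism of $\mathcal{N}$ on $\gen{y}\hU$, and it sends $y$ to $x$.
\end{proof}

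\begin{theorem}\label{T:noncentral}
If $T<S$, then $x\notin\foc(\F)$.
\end{theorem}
\begin{proof}
Let $y_1,\dots,y_r$ be as in Lemma~\ref{L:transfer}, for the subgroup $H$. By Lemma~\ref{L:key}, those $y_i$ with $\lambda(y_i)\neq1$ represent exactly the $H$-classes of fully $\mathcal{N}$-centralized $\mathcal{N}$-conjugates of $x$. Each of them has $\lambda(y_i)=\lambda(x)$. Their number is odd, by Lemma~\ref{L:transfer}(a) applied to $\mathcal{N}$. So $\prod_i\lambda(y_i)=\lambda(x)\neq1$, and Lemma~\ref{L:transfer}(b) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AscCT} M.~Aschbacher, \emph{On fusion systems of component type}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1236.

\bibitem{AscAlt} M.~Aschbacher, \emph{Fusion systems with alternating $J$-components}, J. Lond. Math. Soc. (2) \textbf{102} (2020).

\bibitem{AscWT} M.~Aschbacher, \emph{Walter's theorem for fusion systems}, Proc. Lond. Math. Soc. (3) \textbf{122} (2021).

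\bibitem{AscJ} M.~Aschbacher, \emph{Fusion systems with $J$-components over $\mathbf{F}_{2^e}$ with $e>1$}, J. Algebra \textbf{607} (2022).

\bibitem{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

\bibitem{AS} M.~Aschbacher and G.~M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem{BLO} C.~Broto, R.~Levi and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem{BMO} C.~Broto, J.~M. M{\o}ller and B.~Oliver, \emph{Automorphisms of fusion systems of finite simple groups of Lie type}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1267.

\bibitem{BGLvB} D.~Burrell, P.~Gautam, J.~Lynd and M.~van Beek, \emph{Fusion systems on groups of order $2^{10}$}, arXiv:2612.12978.

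\bibitem{Cameron} P.~J. Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. \textbf{13} (1981), 1--22.

\bibitem{Chermak} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem{CKS} C.~W. Curtis, W.~M. Kantor and G.~M. Seitz, \emph{The $2$-transitive permutation representations of the finite Chevalley groups}, Trans. Amer. Math. Soc. \textbf{218} (1976), 1--59.

\bibitem{GLS3} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

\bibitem{Henke} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3325--3373.

\bibitem{HL} E.~Henke and J.~Lynd, \emph{Fusion systems with Benson--Solomon components}, Duke Math. J. \textbf{171} (2022).

\bibitem{JP} W.~Jones and B.~Parshall, \emph{On the $1$-cohomology of finite groups of Lie type}, Proceedings of the Conference on Finite Groups (Park City, 1975), Academic Press, 1976, 313--328.

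\bibitem{LyndTL} J.~Lynd, \emph{The Thompson--Lyons transfer lemma for fusion systems}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem{Lynd} J.~Lynd, \emph{A characterization of the $2$-fusion system of $L_4(q)$}, J. Algebra \textbf{428} (2015); arXiv:1303.5998.

\bibitem{LR} J.~Lynd and J.~Rainbolt, \emph{Fusion systems with some sporadic $J$-components}, J. Algebra \textbf{489} (2017); arXiv:1605.04615.

\bibitem{MS} U.~Meierfrankenfeld and B.~Stellmacher, \emph{The general FF-module theorem}, J. Algebra \textbf{351} (2012), 1--63.

\bibitem{Oliver} B.~Oliver, \emph{Reductions to simple fusion systems}, Bull. Lond. Math. Soc. \textbf{48} (2016), 923--934, together with its published correction.

\bibitem{Seitz} G.~M. Seitz, \emph{Chevalley groups as standard subgroups, I, II, III}, Illinois J. Math. \textbf{23} (1979).

\end{thebibliography}
\end{document}
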